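\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Rigidity and regeneration of Euclidean cone 3-manifolds\\
with cone angles less than $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the constant curvature cone structures near a closed orientable
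Euclidean cone 3-manifold $C$ with cone angles $<2\pi$ and first Betti number
zero. Near $C$ the angles determine the type of geometry, the structure if it is
hyperbolic, and its rotational holonomy if it is Euclidean. We prove that $C$
regenerates into hyperbolic and spherical structures exactly when it locally
maximizes volume for its cone angles and singular lengths. Examples show that
the theorem of Porti and Weiss for angles $\le\pi$ is false for larger angles,
even when the singular locus is a knot.
\end{abstract}

\section{Introduction}

Throughout, $C$ is a closed, connected, orientable Euclidean cone 3-manifold
with cone angles in $(0,2\pi)$. Its singular locus $\Sigma$ is a non-empty graph
with $q$ edges and circles, whose vertices may have any valence $\ge3$. We write
$M=C-\Sigma$ for the smooth part, $\bar\alpha\in\R^q$ for the multiangle and
$\bar l\in\R^q$ for the vector of singular lengths.

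Suppose that the angles are at most $\pi$ and that $C$ is not almost product,
that is, not a finite quotient of the product of a circle and a cone surface.
Porti and Weiss \cite{PW} proved that each point of $(0,\pi)^q$ is then the
multiangle of exactly one structure of curvature $-1$, $0$ or $1$. The Euclidean
multiangles, if there are any, form a hypersurface normal to $\bar l$ that
separates the hyperbolic ones from the spherical ones. We show that this fails
above $\pi$, and we prove the statement that replaces it near $C$ for all
angles below $2\pi$.

\begin{dfn}
Let $W\subset H^1(M;TM)$ be the space of classes that vanish on the smooth part
of a small ball about each point of $\Sigma$, and let $v=[\id]\in W$.
\end{dfn}

\noindent The class $v$ is the translational part of the holonomy of $C$. Each
$w\in W$ near $v$ is the translational part of a Euclidean structure $C_w$ with
the same cone angles and rotational holonomy as $C$. The singular lengths of
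$C_w$ are given by a linear map $l:W\to\R^q$, and its volume by a cubic form $V$
on $W$ (Lemma~\ref{lem:W}).

\begin{dfn}
We say that $C$ \emph{regenerates} if it is the limit, as $K\to0^-$ or as
$K\to0^+$, of cone structures $X_K$ of curvature $K$ whose multiangle is
$\bar\alpha+K\delta+o(K)$ for some $\delta\in\R^q$. We say that $C$ is
\emph{volume maximizing} if no nearby Euclidean structure with the same cone
angles and the same singular lengths has larger volume.
\end{dfn}

\begin{thm}\label{thm:main}
Let $C$ be a closed orientable Euclidean cone 3-manifold with cone angles
$<2\pi$ and $H^1(C;\R)=0$. In the space of constant curvature cone structures on
$(C,\Sigma)$ up to scale, $C$ has a neighbourhood $\U$ with the following
properties.
\begin{enumerate}
\item Two structures in $\U$ with the same multiangle have curvatures of the
same sign. If they are hyperbolic they coincide. If they are Euclidean they have
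the same rotational holonomy, and those with multiangle $\bar\alpha$ are the
$C_w$. If $X,X'\in\U$ have distinct multiangles $\bar\beta'\le\bar\beta$ and $X$
is not spherical, then $X'$ is hyperbolic.

\item $C$ regenerates if and only if it is volume maximizing. The possible
vectors $\delta$ are the solutions of
\begin{equation}\label{eq:delta}
\la\delta,l(w)\ra=dV_v(w)\qquad\text{for all }w\in W.
\end{equation}
For each solution there is an analytic family $X_K$, $|K|<\varepsilon$, with
$X_0=C$, curvature $K$ and multiangle $\bar\alpha+K\delta$.

\item Let $E$ be the set of multiangles of Euclidean structures in $\U$. Its
tangent cone at $\bar\alpha$ lies in $l(W)^\perp$. If $l$ is injective, then the
tangent cone equals $l(W)^\perp$, $C$ regenerates, and $\U$ is an analytic
$q$-manifold in which the Euclidean structures form a hypersurface separating
the hyperbolic from the spherical ones.

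\item The multiangle maps a neighbourhood of $C$ homeomorphically onto a
neighbourhood of $\bar\alpha$ if and only if $\dim W=1$. In that case $E$ is an
analytic hypersurface near $\bar\alpha$, with normal $\bar l$ at $\bar\alpha$.
\end{enumerate}
\end{thm}

\noindent The assumption $H^1(C;\R)=0$ is weaker than that of \cite{PW}. If it
fails, the universal cover of $C$ splits off a line, so the rotational holonomy
preserves a line; for angles $\le\pi$ this means that $C$ is almost product
\cite[Lemma 2.1]{PW}. Under the hypotheses of \cite{PW} one has $\dim W=1$
\cite[\S4]{PW}, so (4) contains the local part of their theorem. Our result also
covers almost product structures, such as the Borromean rings with angles $\pi$.
It has the following global consequence.

\begin{cor}\label{cor:finite}
Let $H^1(C;\R)=0$ and $\bar\beta\in(0,2\pi)^q$. The Euclidean cone structures on
$(C,\Sigma)$ with multiangle $\bar\beta$ have only finitely many rotational
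holonomies up to conjugacy.
\end{cor}

\noindent The new phenomena allowed by Theorem~\ref{thm:main} do occur. In
particular the bound $\pi$ in \cite{PW} is optimal.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item For each $\varepsilon>0$ there is a Euclidean cone manifold with angles
$<\pi+\varepsilon$, not almost product, with $\dim l(W)\ge3$. It is not
determined up to scale by its angles, $E$ is not a hypersurface, and some
multiangles arbitrarily close to $\bar\alpha$ are not realized in $\U$.
\item There is a Euclidean cone structure on $S^3$, not almost product and
singular along a knot with angle
$2\pi-\arccos(\frac12-\sqrt2)\approx204^\circ$, for which $\dim W=3$. It
regenerates. The other members of the surrounding two-parameter family of
Euclidean structures with the same angle and length are not limits of hyperbolic
structures.
\end{enumerate}
\end{thm}

\noindent Apart from Corollary~\ref{cor:finite}, our positive results are local.
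We do not prove that ``finitely many'' can be replaced by ``at most one''. Nor
do we assert uniqueness of spherical structures when $\dim W>1$; for large angles
spherical rigidity is known to fail in general \cite{Sch}.

Regeneration of Euclidean structures was first proved by Porti \cite{Po1} for
knots, under a cohomological hypothesis. For angles up to $2\pi$, local rigidity
of \emph{hyperbolic} structures is due to Hodgson and Kerckhoff \cite{HK}, Weiss
\cite{We} and Montcouquiol \cite{Mo}. The closest result on Euclidean structures
in this range is the theorem of Mazzeo and Montcouquiol \cite{MM} that
infinitesimal deformations fixing the angles fix the links of the vertices. Our
Proposition~\ref{prop:kernel} is a variant of it, with a different proof. For
convex polyhedra, the global problem of Stoker has been solved in the Euclidean
case \cite{WX,GTW} and in a recent preprint in the hyperbolic case \cite{LX};
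these results do not cover general cone manifolds. An extremal condition like
the one in (2) appears in Porti's work on regeneration from dimension two
\cite{Po2}.

We work with Regge's functional \cite{Re}, whose use in rigidity problems is
surveyed in \cite{Iz}, and with its first order form \cite{CDM}. Our index
inequality extends Minkowski's quadratic inequality from convex polyhedra to
cone manifolds. The proof of uniqueness is modelled on Herglotz's integral
formula for convex surfaces.

The index inequality is proved in Section~\ref{sec:index} and transferred to a
triangulation in Section~\ref{sec:connections}. Section~\ref{sec:structures}
sets up the equations for nearby structures. Part (1) of Theorem~\ref{thm:main}
is proved in Section~\ref{sec:unique}, and the other parts in
Section~\ref{sec:regen}. Section~\ref{sec:global} contains the corollary and the
first example, and Section~\ref{sec:knot} the knot.

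\section{An index inequality}\label{sec:index}

We assume from now on that $H^1(C;\R)=0$. As $\Sigma$ has codimension two,
logarithmic cut-offs give functions $\chi_n\in C_c^\infty(M)$ with
$0\le\chi_n\le1$, $\chi_n\to1$ pointwise and $\|\nabla\chi_n\|_{L^2}\to0$.

\begin{lem}\label{lem:harmonic}
A smooth $L^2$ vector field $y$ on $M$ with $\curl y=0$ and $\dv y=0$ is zero.
In particular $M$ has no non-zero parallel vector field.
\end{lem}

\begin{proof}
If the closed form dual to $y$ had a non-zero period on a meridian, then
Cauchy--Schwarz on the circles of radius $r$ would give
$\|y\|^2\ge c\int_0 dr/r=\infty$. The meridians generate $H_1(M;\R)$, so
$y=\nabla u$. The truncations $u_m=\max(-m,\min(u,m))$ satisfy
$\int\chi_n|\nabla u_m|^2=-\int u_m\la y,\nabla\chi_n\ra\to0$ as $n\to\infty$.
\end{proof}

\noindent We regard $TM$-valued 1-forms as fields of endomorphisms, and closed
means closed as a distribution on $M$. For two such forms in $L^2$ put
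\[
I(b,c)=\int_M\big(\tr b\,\tr c-\tr(bc)\big)
=\int_M\epsilon_{ijk}\,dx^i\wedge b^j\wedge c^k ,
\]
the last expression being in local Euclidean coordinates. Thus
$I(b,\id)=2\int\tr b$.

Let $\mathcal H$ be the $L^2$ closure of
$\{\nabla\psi:\psi\in C_c^\infty(M;TM)\}$. By Stokes' theorem,
$I(b,\mathcal H)=0$ for every closed $b\in L^2$. The elements of $\mathcal H$ are
closed and pair trivially with compactly supported closed 2-forms, so they are
exact. If $\psi$ is bounded and $\nabla\psi\in L^2$, then
$\nabla\psi=\lim\nabla(\chi_n\psi)$ lies in $\mathcal H$.

\begin{thm}\label{thm:index}
If $b\in L^2$ is closed and $\int_M\tr b=0$, then $I(b,b)\le0$, with equality
only if $b$ is exact.
\end{thm}

\begin{proof}
Subtracting an element of $\mathcal H$ changes neither $I(b,b)$, nor
$I(b,\id)$, nor the class of $b$. So we may assume $b\perp\mathcal H$. Then $b$
is closed and coclosed, hence smooth. Define the vector field $y$ by
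$(b-b^T)x=y\times x$. For $\psi\in C_c^\infty(M;TM)$, adding the identities
$I(b,\nabla\psi)=0$ and $\int\tr(b^T\nabla\psi)=0$ gives
\begin{equation}\label{eq:divcurl}
\int_M \tr b\,\dv\psi+\la y,\curl\psi\ra=0 .
\end{equation}

Since its cone angles are less than $2\pi$, $C$ is a compact Alexandrov space
\cite{BGP}. On such a space $L^2$ has a basis of eigenfunctions of the
Laplacian, and these are Lipschitz \cite[\S4]{GKO}. Let $u$ be one of them, with
$\Delta u=-\mu u$ and $\mu>0$, and take $\psi=\chi_n\nabla u$. As $\nabla u$ is
bounded, $\dv\psi\to-\mu u$ and $\curl\psi=\nabla\chi_n\times\nabla u\to0$ in
$L^2$. Hence $\tr b\perp u$. So $\tr b$ is constant, and therefore zero.

Now \eqref{eq:divcurl} says that $\curl y=0$. Locally $b=\nabla\phi$ and
$y=\curl\phi$, so also $\dv y=0$. By Lemma~\ref{lem:harmonic}, $y=0$. Thus $b$
is symmetric and traceless, and $I(b,b)=-\|b\|^2$.
\end{proof}

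\section{Connections on a triangulation}\label{sec:connections}

Fix a geodesic simplicial triangulation $T$ of $C$ that contains $\Sigma$ in its
1-skeleton, and orient its edges. An edge is \emph{singular} if it lies in
$\Sigma$, and \emph{regular} otherwise. Let $\lambda^0$ be the vector of edge
lengths. Each $\lambda$ near $\lambda^0$ defines a Euclidean cone metric, with
total angle $\omega_e(\lambda)$ around the edge $e$.

Choose a positive orthonormal frame in each tetrahedron. A \emph{connection} $R$
assigns to each co-oriented face $f$, from a tetrahedron $\sigma$ to its
neighbour $\tau$, an element $R_f\in SO(3)$; reversing $f$ inverts $R_f$.
Parallel transport for the metric $\lambda$ is a connection, and $R^0$ denotes
that of $C$. We write tangent vectors as
$a_f=\dot R_fR_f^{-1}\in\mathfrak{so}(3)=\R^3$. Infinitesimal changes of frame
give the vectors $(d\phi)_f=\phi_\tau-R_f\phi_\sigma$, and at $R^0$ the map $d$ is
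injective by Lemma~\ref{lem:harmonic}.

We use exponential coordinates centred at $R^0$. We normalize the frames of the
metric $\lambda$ by requiring its connection to lie in $(\im d)^\perp$. By the
implicit function theorem, this defines an analytic map
$\lambda\mapsto R(\lambda)$.

Let $\sigma_1,\dots,\sigma_n$ be the tetrahedra around an edge $e$, in positive
cyclic order. Let $H_e(R)$ be the holonomy of $R$ around $e$, based at
$\sigma_1$, and let $\vec e$ be the edge vector of the metric $\lambda$ in the
frame of $\sigma_1$. Then $H_e(R(\lambda))$ is the rotation by
$2\pi-\omega_e(\lambda)$ about $\vec e$. The exponential map of $SO(3)$ is a local
diffeomorphism on the ball of radius $2\pi$. So near $R^0$ there is an analytic
function $\Omega_e(R)\in\R^3$ with $\exp\Omega_e=H_e$ and
$\Omega_e(R(\lambda))=(2\pi-\omega_e)\,\vec e/\lambda_e$. Put
\[
\Theta_e=\Omega_e,\quad \xi_e=\vec e\quad\text{($e$ regular)},\qquad
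\Theta_e=|\Omega_e|,\quad \xi_e=\lambda_e\quad\text{($e$ singular)}.
\]
Both $\Theta=(\Theta_e)$ and $\xi=\xi(\lambda)=(\xi_e)$ lie in the Euclidean space
$\mathcal E$ that has a summand $\R^3$ for each regular edge and a summand $\R$
for each singular one. We have $\lambda_e=|\xi_e|$ and
\begin{equation}\label{eq:theta}
\Theta_e(R(\lambda))=(2\pi-\omega_e(\lambda))\,\xi_e/|\xi_e| .
\end{equation}
Write $\xi^0=\xi(\lambda^0)$.

\begin{lem}\label{lem:crit}
Let $R=R(\lambda)$ and $\xi=\xi(\lambda)$.
\begin{enumerate}
\item $\la\xi,d\Theta_R(a)\ra=0$ for every tangent vector $a$.
\item Let $\tilde\xi_f$ be the vector from the barycentre of $\sigma$ to that of
$\tau$, after unfolding across $f$. Then $d\Theta_e(\tilde\xi)$ is zero for
singular $e$ and is $O(|\Theta_e|)$ for regular $e$.
\end{enumerate}
\end{lem}

\begin{proof}
The differential of $\exp$ at $\Omega$ is a power series in
$\operatorname{ad}\Omega$ with constant term $1$. So
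$\la u,\dot\Omega_e\ra=\la u,\dot H_eH_e^{-1}\ra$ whenever
$u\times\Omega_e=0$. It follows that
\begin{equation}\label{eq:dtheta}
\la\xi_e,d\Theta_e(a)\ra=\sum_{f\supset e}\la\vec e,a_f\ra ,
\end{equation}
with the faces co-oriented positively around $e$. Summing over $e$ gives (1),
because the edge vectors of each triangle add up to zero.

On the faces around $e$ we have $\tilde\xi=d\phi$, where $\phi_\sigma$ is the
vector from the midpoint of $e$ to the barycentre of $\sigma$. Hence
$d\Omega_e(\tilde\xi)=\phi_{\sigma_1}\times\Omega_e$, which gives (2).
\end{proof}

\noindent At $R^0$ define
\[
Z=\ker d\Theta,\qquad Y=(\im d\Theta)^\perp\subset\mathcal E .
\]
An element $\eta\in\mathcal E$ amounts to a parallel vector field $\eta_e$ on the
smooth part of the star of each edge. For singular $e$ this field is a multiple
of $\vec e$. As in \eqref{eq:dtheta}, $\eta\in Y$ if and only if the $\eta_e$ add
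up to zero around every triangle.

A \emph{displacement} of a vertex $p$ of $T$ is a parallel field on the smooth
part of its star. The displacements form a space of dimension $3$ if $p\in M$,
and of dimension $1$ if $p$ is interior to an edge or circle of $\Sigma$. At a
vertex of $\Sigma$ there are no non-zero ones, since its link is not a
suspension. Thus they are the directions in which $p$ can be moved while $\Sigma$
stays in the 1-skeleton. Let $B\subset Y$ be the space of coboundaries of
displacements.

For $\eta\in Y$, let $\hat\eta$ be the closed form on $M$ that is constant on
each tetrahedron and sends $\vec e$ to $\eta_e$. In particular
$\hat\xi^0=\id$.

\begin{lem}\label{lem:W}
The map $\eta\mapsto[\hat\eta]$ induces an isomorphism $Y/B\cong W$. Each
$\eta\in Y$ near $\xi^0$ defines a Euclidean structure $C_w$, $w=[\hat\eta]$, with
multiangle $\bar\alpha$ and with $R=R^0$, $\xi=\eta$. Its singular lengths $l(w)$
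are linear in $w$, and its volume $V(w)$ is cubic. The Hessian $V''$ at $v$ is
non-degenerate, and it is negative definite on $\ker dV_v$.
\end{lem}

\begin{proof}
On the star of $p$, the form $\hat\eta$ has the primitive $\hat\eta(x-p)$, so
$[\hat\eta]\in W$. If $\hat\eta=\nabla\psi$, then $\psi$ is affine on each
tetrahedron, and its limits at the vertices are displacements with coboundary
$\eta$. The converse is clear.

Now let $b$ represent a class in $W$, and choose primitives $\psi_p$ of $b$ on the
stars of the vertices. Then $\eta_{[p,p']}=\psi_p-\psi_{p'}$ defines an element
of $Y$. If $x_p$ are the barycentric coordinates, then
$\hat\eta=b-\nabla\sum x_p\psi_p$. This proves the isomorphism.

For $\eta$ near $\xi^0$, the tetrahedra with edge vectors $\eta_e$ are glued by
isometries with linear parts $R^0_f$. By \eqref{eq:theta} the total angles are
unchanged. The developing map has differential $\hat\eta$. Adding a small
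element of $B$ only moves the vertices of the triangulation.

The singular lengths are sums of the numbers $\eta_e$, and
$V(w)=\int\det\hat\eta$. Hence, for any $\eta\in Y$ with class $w$,
\[
dV_v(w)=\int\tr\hat\eta,\qquad V''(w,w)=I(\hat\eta,\hat\eta).
\]
Theorem~\ref{thm:index} shows that $V''$ is negative definite on $\ker dV_v$.
Finally $V''(v,\cdot)=2\,dV_v$ and $dV_v(v)=3V(v)>0$.
\end{proof}

\noindent By Lemma~\ref{lem:crit}, the function $\la\xi^0,\Theta(\cdot)\ra$ is
critical at $R^0$, and $\tilde\xi^0\in Z$. Let $-Q$ be the Hessian of this
function at $R^0$.

\begin{prop}\label{prop:Q}
If $a\in Z$ and $Q(a,\tilde\xi^0)=0$, then $Q(a,a)\le0$, with equality only if
$a\in\im d$.
\end{prop}

\begin{proof}
Let $a\in Z$ and fix an edge $e$. The vector $\dot H_eH_e^{-1}$ vanishes if $e$ is
regular, and is orthogonal to $\vec e$ if $e$ is singular. In both cases it lies
in the image of $1-H_e$. So there are vectors $\phi_j$ in $\sigma_j$ such that
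$a=d\phi$ on the faces around $e$. We choose them linearly in $a$, and compare
neighbouring ones by parallel transport.

Rotating the frames by $\exp(t\phi_j)$ leaves $\Theta_e$ constant. On the face
$f$ from $\sigma_j$ to $\sigma_{j+1}$, it replaces $R^0_f$ by
\[
\exp\big(ta_f+\tfrac12t^2\,\phi_j\times\phi_{j+1}+O(t^3)\big)R^0_f .
\]
Comparing this with the path $\exp(ta_f)R_f^0$ by means of \eqref{eq:dtheta}, we
find
\begin{equation}\label{eq:Q}
Q(a,a)=\sum_e\sum_j\det(\vec e,\phi_j,\phi_{j+1}).
\end{equation}

We now write this sum as an integral. Let $e^*$ be the disc dual to $e=[p,p']$ in
the barycentric subdivision. Let $D_e$ be the union of the cones over $e^*$ from
$p$ and from $p'$. The sets $D_e$ tile $C$. Define a vector field $\phi^e$ on
$e^*$, affine on each triangle, by giving it the value $0$ at the midpoint of
$e$, the value $\phi_j$ at the barycentre of $\sigma_j$, and the value
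$\frac12(\phi_j+\phi_{j+1})$ at the barycentre of the face between $\sigma_j$ and
$\sigma_{j+1}$. Extend it to $D_e$ so that it is constant along the segments
from $p$ and from $p'$.

On a triangle common to $D_e$ and $D_{e'}$, the fields $\phi^e$ and $\phi^{e'}$
differ by a constant. So the forms $\nabla\phi^e$ fit together into a closed form
$\hat a$. It grows at most like the inverse distance to the vertices of $T$,
hence lies in $L^2$. Its integral along the edge dual to $f$ is $a_f$, so
$\hat a$ is exact only if $a\in\im d$.

Apply Stokes' theorem to each cone. The 2-forms $\hat a^j\wedge\hat a^k$ vanish on
the lateral faces, and $(x-p)-(x-p')=\vec e$. Therefore
\[
\int_{D_e}\epsilon_{ijk}\,dx^i\wedge\hat a^j\wedge\hat a^k
=\int_{e^*}\epsilon_{ijk}\,\vec e^{\;i}\,\hat a^j\wedge\hat a^k
=\sum_j\det(\vec e,\phi_j,\phi_{j+1}).
\]
Thus $Q(a,a')=I(\hat a,\hat a')$ on $Z$.

The form associated with $\tilde\xi^0$ has the same integrals as $\id$ along the
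dual edges, and both forms have bounded primitives on each $D_e$. Their
difference is therefore $\nabla\psi$ with $\psi$ bounded, and lies in
$\mathcal H$. So $Q(a,\tilde\xi^0)=2\int\tr\hat a$, and Theorem~\ref{thm:index}
applies.
\end{proof}

\noindent The map $\eta\mapsto(|\eta_e|)$ from $Y$ to edge lengths is an
immersion at $\xi^0$, since $\xi(\cdot)$ is a left inverse. Let
$\dot B\subset\dot Y$ be the images of $B\subset Y$ under its differential.

\begin{prop}\label{prop:kernel}
The kernel of $d\omega$ at $\lambda^0$ is $\dot Y$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:W} gives one inclusion. Suppose $d\omega(\dot\lambda)=0$. Then
$\dot R\in Z$ by \eqref{eq:theta}. Differentiating Lemma~\ref{lem:crit}(1) gives
$\la\dot\xi,d\Theta(\cdot)\ra=Q(\dot R,\cdot)$, so $Q(\dot R,Z)=0$. By
Proposition~\ref{prop:Q}, $\dot R\in\im d$, and our normalization of the frames
forces $\dot R=0$. Hence $\dot\xi\in Y$.
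\end{proof}

\section{Cone structures near $C$}\label{sec:structures}

For $(\lambda,K)$ near $(\lambda^0,0)$, glue tetrahedra of curvature $K$ with edge
lengths $\lambda$. The total angles $\omega_e(\lambda,K)$ and the volume
$\vol(\lambda,K)$ are analytic functions. Given $\bar\beta$ near $\bar\alpha$, put
$\beta_e=\beta_i$ if $e$ lies in the $i$-th edge or circle of $\Sigma$, and
$\beta_e=2\pi$ if $e$ is regular.

We obtain a cone structure on $(C,\Sigma)$ with multiangle $\bar\beta$ exactly
when $\omega_e=\beta_e$ for all $e$. There is no further condition at the
vertices, because a spherical metric on $S^2$ with no cone point is round, and
one with two cone points of angle $<2\pi$ is a suspension. Conversely, a
structure of small curvature whose developing map is close to that of $C$ has
its singular axes and vertices close to those of $C$. Straightening the
simplices puts it in this form. So these are the structures near $C$ in the
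usual topology.

Consider Regge's functional
\[
S(\lambda;\bar\beta,K)=\sum_e\lambda_e\big(\beta_e-\omega_e(\lambda,K)\big)
+2K\vol(\lambda,K).
\]
Schl\"afli's formula $\sum\lambda_e\,d\omega_e=2K\,d\vol$, for fixed $K$, gives
$\partial S/\partial\lambda_e=\beta_e-\omega_e$. So the cone structures are the
critical points of $S$.

Write $S(\lambda;\bar\beta,K)=S(\lambda;\bar\beta,0)-K\V(\lambda,K)$. By scale
invariance,
$2K\partial_K\omega_e=\sum_{e'}\lambda_{e'}\partial\omega_e/\partial\lambda_{e'}$.
With Schl\"afli's formula this gives $\sum\lambda_e\partial_K\omega_e=3\vol$ at
$K=0$. Hence
\[
\V(\lambda,0)=\vol(\lambda,0),\qquad
\omega_e(\lambda,K)=\omega_e(\lambda,0)+K\,\partial\V/\partial\lambda_e .
\]
Regard $\V$ as a function on $\mathcal E$ through $\lambda_e=|\xi_e|$. Let
$\kappa\in\mathcal E$ have components $2\pi-\beta_e$ on the singular edges and $0$
on the regular ones. By \eqref{eq:theta}, the Euclidean data $R=R(\lambda)$ and
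$\xi=\xi(\lambda)$ of a cone structure of curvature $K$ satisfy
\begin{equation}\label{eq:structure}
\Theta(R)=\kappa+K\,\nabla\V(\xi,K).
\end{equation}
Note that $\V(\cdot,0)$ is homogeneous of degree $3$, and agrees with $V$ on $Y$
near $\xi^0$.

Next we remove the freedom of moving the vertices. Since $V(v)\ne0$, we have
$\lambda^0\notin\dot B$. Choose a linear complement $L$ of $\dot B$ that contains
$\lambda^0$. At $C$, the change of lengths caused by a displacement defines an
isomorphism from the displacements onto $\dot B$. By the implicit function
theorem, each structure near $C$ has a unique nearby triangulation with
$\lambda\in L$. After a dilation we may also assume
\begin{equation}\label{eq:scale}
d\vol_{\lambda^0}(\lambda-\lambda^0)=0 ,
\end{equation}
where $\vol$ is the Euclidean volume. We identify $\U$ with a small neighbourhood
of $(\lambda^0,0)$ in the set of cone structures $(\lambda,K)$ that satisfy
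$\lambda\in L$ and \eqref{eq:scale}.

\begin{lem}\label{lem:bianchi}
For $(\lambda,\bar\beta,K)$ near $(\lambda^0,\bar\alpha,0)$, a critical point of
$S|_L$ is a critical point of $S$.
\end{lem}

\begin{proof}
The vector $\varrho=(\beta_e-\omega_e)$ is orthogonal to $L$. It suffices to show
that its orthogonal projection to $\dot B$ is $o(|\varrho|)$ as
$(\lambda,\bar\beta,K)\to(\lambda^0,\bar\alpha,0)$, for then $\varrho=0$. In other
words, for a unit displacement $u$ of a vertex $p$ we need
\begin{equation}\label{eq:bianchi}
\sum_{e\ni p}\varrho_e\la t_e,u\ra=o(|\varrho|),
\end{equation}
where $t_e$ is the unit vector of $e$ at $p$ in $C$.

The link of $p$ in the metric $(\lambda,K)$ is a spherical cone metric on $S^2$.
The holonomies of a standard system of loops around its cone points have product
$1$. They are rotations by $2\pi-\beta_e+\varrho_e$, about axes that converge to
the developed vectors $t_e$. If $p\in M$, the first order term of this relation
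is $\sum\varrho_et_e=o(|\varrho|)$.

Otherwise there are two singular edges $e_\pm$ at $p$, with $t_{e_\pm}=\pm u$ and
a common value $\beta$ of $\beta_e$. Choose their loops to be consecutive. Then
the inverse holonomy of $e_-$ is the holonomy of $e_+$ multiplied by the small
rotations of the regular edges. Comparing rotation angles as in
\eqref{eq:dtheta} gives
\[
2\pi-\beta+\varrho_{e_-}=2\pi-\beta+\varrho_{e_+}
+\sum_{e\text{ regular}}\varrho_e\la t_e,u\ra+o(|\varrho|),
\]
which is \eqref{eq:bianchi}.
\end{proof}

\section{Uniqueness of structures}\label{sec:unique}

\begin{prop}\label{prop:unique}
If $\U$ is small enough, the following holds. Let $X,X'\in\U$ satisfy
$\bar\beta'\le\bar\beta$, $K\le0$ and $K\le K'$. Then $\bar\beta'=\bar\beta$,
$K'=K$ and $R'=R$. If $K<0$, then also $\lambda'=\lambda$.
\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with $X,X'\to C$. All the
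estimates below refer to this sequence. Put
\[
a=R'-R,\quad h=\xi'-\xi,\quad \nu^2=|a|^2+|K||h|^2,\quad
\Delta=|\kappa'-\kappa|+(K'-K),
\]
where $a$ is computed in exponential coordinates. Write $\Theta=\Theta(R)$ and
$\Theta'=\Theta(R')$.

By Lemma~\ref{lem:crit}(1), the function $\la\xi,\Theta(\cdot)\ra$ is critical at
$R$, and $\la\xi',\Theta(\cdot)\ra$ is critical at $R'$. Their Hessians tend to
$-Q$. Taylor's formula gives
\[
\la\xi,\Theta'-\Theta\ra=-\tfrac12Q(a,a)+o(|a|^2),\qquad
\la\xi',\Theta'-\Theta\ra=\tfrac12Q(a,a)+o(|a|^2).
\]
We use the sum and the difference of these equations, together with the
corresponding first order relation:
\begin{align}
\la\xi+\xi',\Theta'-\Theta\ra&=o(|a|^2),\label{eq:A}\\
\la h,\Theta'-\Theta\ra&=Q(a,a)+o(|a|^2),\label{eq:B}\\
\la h,d\Theta_R(\cdot)\ra=\la\xi',(d\Theta_R-d\Theta_{R'})(\cdot)\ra
&=Q(a,\cdot)+o(|a|).\label{eq:C}
\end{align}
Let $\nabla\V_0$ and $\V_0''$ be the gradient and Hessian of $\V(\cdot,0)$ at
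$\xi^0$. By \eqref{eq:structure},
\begin{equation}\label{eq:D}
\Theta'-\Theta=(\kappa'-\kappa)+(K'-K)\big(\nabla\V_0+o(1)\big)
+K\big(\V_0''h+o(|h|)\big).
\end{equation}

Insert \eqref{eq:D} in \eqref{eq:A}. The components of $\kappa'-\kappa$ are
non-negative, the singular components of $\xi^0$ are positive, and
$\la\xi^0,\nabla\V_0\ra=3V(v)>0$. So the first two terms contribute at least
$c\Delta$ for some constant $c>0$. By homogeneity and \eqref{eq:scale},
$\la\xi^0,\V_0''h\ra=2\la\nabla\V_0,h\ra=o(|h|)$. Therefore
\begin{equation}\label{eq:E}
\Delta=o\big(|a|^2+|K||h|\big).
\end{equation}
If $\nu=0$, then $\Delta=0$ and the conclusion holds. So $\nu>0$, and along a
subsequence
\[
a/\nu\to a_\infty,\qquad \sqrt{|K|}\,h/\nu\to h_\infty,\qquad
|a_\infty|^2+|h_\infty|^2=1.
\]
By \eqref{eq:E} we have $|h|\Delta=o(\nu^2)$. Since $K\le0$, equations
\eqref{eq:B} and \eqref{eq:D} yield
\begin{equation}\label{eq:F}
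Q(a_\infty,a_\infty)+\V_0''(h_\infty,h_\infty)=0 .
\end{equation}

We show that both terms are non-positive. Note that
$|K||h|\le\sqrt{|K|}\,\nu=o(\nu)$. So $\Theta'-\Theta=o(\nu)$ by \eqref{eq:D} and
\eqref{eq:E}, and hence $a_\infty\in Z$. By \eqref{eq:structure}, the regular
components of $\Theta$ are $O(|K|)$. Thus $d\Theta_R(\tilde\xi)=O(|K|)$ by
Lemma~\ref{lem:crit}(2). Evaluating \eqref{eq:C} on $\tilde\xi$ now gives
$Q(a_\infty,\tilde\xi^0)=0$, and Proposition~\ref{prop:Q} applies to $a_\infty$.

Multiplying \eqref{eq:C} by $\sqrt{|K|}/\nu$ shows that $h_\infty\in Y$. The
variation of lengths defined by $h_\infty$ is the limit of
$\sqrt{|K|}(\lambda'-\lambda)/\nu$. It therefore lies in $L$, and by
\eqref{eq:scale} the class of $h_\infty$ lies in $\ker dV_v$. So
Lemma~\ref{lem:W} applies to $h_\infty$.

Both terms of \eqref{eq:F} must then vanish, so $a_\infty\in\im d$ and
$h_\infty\in B$. But $a_\infty\perp\im d$ and $L\cap\dot B=0$. Hence
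$a_\infty=0$ and $h_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Given two structures with the same multiangle, not both spherical, label them so
that $K\le K'$ and apply Proposition~\ref{prop:unique}. If one of them is $C$,
the other has connection $R^0$. Its vector $\xi$ then lies in $Y$ by
Lemma~\ref{lem:crit}(1), so it is some $C_w$. For the last assertion, the
proposition forces $K'<K\le0$.
\end{proof}

\section{Regeneration}\label{sec:regen}

The length vectors in $L$ of the structures $C_w$ form an analytic submanifold of
$L$. It is parametrized by $w\in W$ near $v$, and its tangent space at
$\lambda^0$ is $\dot Y\cap L$. Choose analytic coordinates $(w,z)$ on $L$ in which
it is $\{z=0\}$. Along it, $S(\cdot\,;\bar\alpha,0)$ vanishes together with its
differential.

The Hessian of $S(\cdot\,;\bar\alpha,0)$ at $\lambda^0$ is $-d\omega$. By
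Proposition~\ref{prop:kernel} it is non-degenerate in the $z$ directions. We can
therefore solve $\partial_zS=0$ for $z=z(w,\bar\beta,K)$, with
$z(w,\bar\alpha,0)=0$. Let $\Phi(w;\bar\beta,K)$ be the resulting value of $S$. At
$(\bar\beta,K)=(\bar\alpha,0)$ we have, for all $w$,
\[
\Phi=0,\qquad\partial_{\bar\beta}\Phi=l(w),\qquad\partial_K\Phi=-V(w).
\]
By Lemma~\ref{lem:bianchi}, the cone structures near $C$, before normalizing the
scale, are the solutions of the analytic equation in $W^*$
\begin{equation}\label{eq:reduced}
0=\partial_w\Phi=l^*(\bar\beta-\bar\alpha)-K\,dV_w
+O\big(|\bar\beta-\bar\alpha|^2+K^2\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $C$ regenerates, divide \eqref{eq:reduced} by $K$ and let $K\to0$. This gives
$l^*\delta=dV_v$, which is \eqref{eq:delta}.

Conversely, let $\delta$ solve \eqref{eq:delta}. The function
$\Phi(w;\bar\alpha+K\delta,K)/K$ is analytic, and at $K=0$ it equals
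$\la\delta,l(w)\ra-V(w)$. The latter is critical at $v$, and is non-degenerate
there by Lemma~\ref{lem:W}. The implicit function theorem gives the family $X_K$.

Equation \eqref{eq:delta} has a solution if and only if $dV_v$ vanishes on
$\ker l$. By part (1), the nearby Euclidean structures with the angles and
lengths of $C$ are the $C_w$ with $w\in v+\ker l$. If $C$ is volume maximizing,
then $dV_v$ vanishes on $\ker l$. Conversely, if $dV_v$ vanishes on $\ker l$, then
$V''$ is negative definite on $\ker l$ by Lemma~\ref{lem:W}. So $v$ is a strict
local maximum of $V$ on $v+\ker l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and (4)]
For $K=0$, equation \eqref{eq:reduced} gives
$l^*(\bar\beta-\bar\alpha)=O(|\bar\beta-\bar\alpha|^2)$. So the tangent cone of $E$
lies in $\ker l^*=l(W)^\perp$.

Suppose that $l$ is injective. Then $l^*$ is onto, so \eqref{eq:delta} is
solvable. Moreover \eqref{eq:reduced} cuts out an analytic manifold of dimension
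$q+1$, with tangent space
\[
\{(\dot w,\dot\beta,\dot K):\ l^*\dot\beta=\dot K\,dV_v\}.
\]
The normalization \eqref{eq:scale} removes the direction $(v,0,0)$, so $\U$ is a
$q$-manifold. The function $K$ is a submersion on it, and every
$\dot\beta\in l(W)^\perp$ is tangent to a curve in $\{K=0\}$. This proves (3).

If $\dim W=1$, the tangent space of $\U$ is
$\{(\dot\beta,\dot K):\la\dot\beta,\bar l\ra=3V(v)\dot K\}$. So $\bar\beta$ is a
local coordinate, and $\{K=0\}$ has normal $\bar l$. If $\dim W>1$, the
structures $C_w$ show that the multiangle is not locally injective.
\end{proof}

\section{A global result and the bound $\pi$}\label{sec:global}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $\mathcal X$ be the set of representations of $\pi_1M$ in
$\operatorname{Isom}^+\R^3$ with two properties: the linear part of the $i$-th
meridian has trace $1+2\cos\beta_i$, and the group of each meridian and of each
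vertex has a fixed point. This set is semialgebraic. The traces of the linear
parts of finitely many words define a polynomial map $\tau$ on $\mathcal X$ that
separates the conjugacy classes of rotational parts.

Let $\rho\in\mathcal X$ be the holonomy of a Euclidean structure $C'$ with
multiangle $\bar\beta$, and triangulate $C'$. The axes of the meridians and the
fixed points of the vertex groups vary continuously in $\mathcal X$ near $\rho$.
So for $\rho'\in\mathcal X$ near $\rho$ we can move the developed vertices
equivariantly to nearby points fixed by their local groups. This gives a
structure near $C'$ with holonomy $\rho'$ and multiangle $\bar\beta$. By
Theorem~\ref{thm:main}(1) applied to $C'$, the map $\tau$ is constant near $\rho$.

The set of points of $\mathcal X$ at which $\tau$ is locally constant is
semialgebraic. It therefore has finitely many connected components \cite{BCR},
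and $\tau$ is constant on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Tilt the faces of a cube slightly, so that two non-parallel edges have dihedral
angles different from $\pi/2$. Let $C\cong S^3$ be the double of this polyhedron.
Its cone angles are less than $\pi+\varepsilon$. Its rotational holonomy
preserves no line, so it is not almost product.

Parallel translation of the six faces keeps the angles and gives a
three-dimensional family of length vectors. Hence $\dim l(W)\ge3$, and the
tangent cone of $E$ has codimension at least three.

Finally, choose $\delta\perp\bar l$ with $l^*\delta\ne0$. Suppose that
$\bar\alpha+t\delta$ is realized in $\U$. Evaluating \eqref{eq:reduced} on $v$
gives $K=O(t^2)$, and then \eqref{eq:reduced} gives $l^*\delta=O(t)$. This is
false for small $t\ne0$.
\end{proof}

\section{A flexible knot}\label{sec:knot}

We prove Theorem~\ref{thm:examples}(2) by folding the faces of a polyhedron. The
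pattern is that of Thurston's construction of the Borromean rings from a cube,
with a symmetry of order eight in place of six.

Give $\R^3$ the flat metric $dx^2+dy^2+\frac{\sqrt2-1}3\,dz^2$. Put $s=1/\sqrt2$
and
\[
g(x,y,z)=\big(s(x-y),\,s(x+y),\,-z\big).
\]
This is an orientation reversing isometry of order $8$. Let
\[
P=(0,0,2),\quad A_0=(1,0,1),\quad
F_0=\Big(\tfrac{10-5\sqrt2}6,\tfrac{5\sqrt2-8}6,\sqrt2\Big),\quad
G_0=(s,1-s,0),
\]
and write $A_k=g^kA_0$, $F_k=g^kF_0$, $G_k=g^kG_0$ for $k\in\mathbf Z/8$.
Determinants below are taken in the coordinates $x,y,z$, and
$[U_1U_2U_3U_4]$ stands for $\det(U_2-U_1,U_3-U_1,U_4-U_1)$.

\begin{lem}\label{lem:rotation}
There is a rotation $r_0$ about the line $F_0G_1$ that maps $P,A_2,F_2,G_3$ to
$A_0,A_1,G_0$ and $J=2G_0-F_{-1}$ respectively. The cosine of its angle is
$\frac12-\sqrt2$.
\end{lem}

\begin{proof}
The table lists three times the squared distances. Each entry is valid both for
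the first points of its row and column and for the second points.
\[
\begin{array}{c|cccc}
 & F_0,F_0 & G_1,G_1 & P,A_0 & A_2,A_1\\ \hline
P,A_0 & 8-5\sqrt2 & 2+\sqrt2 & 0 & 2+\sqrt2\\
A_2,A_1 & 26-15\sqrt2 & 8-5\sqrt2 & 2+\sqrt2 & 0\\
F_2,G_0 & 44-30\sqrt2 & 18-12\sqrt2 & 8-5\sqrt2 & 8-5\sqrt2\\
G_3,J & 34-20\sqrt2 & 12-6\sqrt2 & 2+\sqrt2 & 2+\sqrt2
\end{array}
\]
Also $[G_1F_0PA_2]=[G_1F_0A_0A_1]=1-\sqrt2\ne0$. So $r_0$ exists. The squared
distance from $P$ to its axis is $(2+3\sqrt2)/21$, and
$|P-A_0|^2=(2+\sqrt2)/3$. This gives the angle.
\end{proof}

\noindent Put $r_k=g^kr_0g^{-k}$. By the lemma, $r_0$ maps the axis $F_2G_3$ of
$r_2$ to the axis $F_{-1}G_0$ of $r_{-1}$. Both $r_0r_2r_0^{-1}$ and $r_{-1}^{-1}$
are thus rotations about this line, and both take $A_0$ to $A_1$. So they are
equal, and
\begin{equation}\label{eq:relation}
r_{k-1}r_kr_{k+2}=r_k .
\end{equation}

Consider the six oriented triangles
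\[
PF_0F_2,\quad F_0G_1F_2,\quad G_1A_2F_2;\qquad
F_0A_0G_0,\quad F_0G_0G_1,\quad G_0A_1G_1 .
\]
The first three form a bent pentagon $\Pi$, and the last three form $r_0\Pi$ with
the opposite orientation. The images of these two pentagons under the powers of
$g$ fit together into a closed oriented surface, if we reverse the orientation
for odd powers.

The determinants of the six triples of vertices are, to two decimal places,
$0.52$, $0.60$, $0.38$, $0.16$, $0.59$ and $0.41$. So radial projection from the
origin preserves orientation on every triangle. The five triangles that do not
contain $P$ lie in $\{x+y>0\}$. Hence the positive $z$-axis meets the surface
only at $P$, around which four triangles wind once. The projection therefore has
degree one, and the surface bounds a star-shaped polyhedron.

Glue $g^k\Pi$ to $g^kr_0\Pi$ by $r_k$, and call the result $C$. We check its
edges. The diagonals of the pentagons are identified in pairs, with total angle
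$2\pi$. The hinge $F_0G_1$ is glued only to itself. It is reflex because
$[F_0G_1F_2G_0]\approx0.18>0$, so its cone angle is
$\alpha=2\pi-\arccos(\frac12-\sqrt2)$. The remaining edges fall into the images
under $g^k$ of the cycle
\[
PF_2\xrightarrow{\ r_0\ }A_0G_0\xrightarrow{\ r_{-1}^{-1}\ }A_1G_0
\xrightarrow{\ r_0^{-1}\ }A_2F_2\xrightarrow{\ r_2^{-1}\ }PF_2 .
\]
By \eqref{eq:relation}, the total angle of this cycle is a multiple of $2\pi$.
Its four edges are convex, because
\[
[PF_0F_2F_4]\approx-0.31,\qquad
[F_0A_0G_0G_{-1}]\approx[G_0A_1G_1F_1]\approx[G_1A_2F_2G_2]\approx-0.37 .
\]
So the total angle is exactly $2\pi$.

The links of the vertices are spheres by Gauss--Bonnet, and $C$ is a Euclidean
cone manifold. Since $G_{k+1}$ is identified with $F_{k+3}$, the $k$-th hinge is
followed by the $(k+3)$-th, and $\Sigma$ is a single circle. The group $\pi_1M$
has generators $r_k$, which are meridians, and relations \eqref{eq:relation}.
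Hence $C$ is simply connected and $\Sigma$ is a knot in $S^3$. (It is the Turk's
head knot $8_{18}$, a fact we shall not use.) As $\alpha\ne\pi$ and the axes of
the $r_k$ are not parallel, $C$ is not almost product.

\begin{lem}\label{lem:three}
$W=\R v\oplus W'$, where $W'$ is a plane on which $g$ acts without non-zero fixed
vectors.
\end{lem}

\begin{proof}
Let $R_k$ be the linear part of $r_k$. Let $t_k$ be the unit vector about which it
rotates by the angle $\alpha$, and orient $t_k^\perp$ by $t_k$. Then
$t_{k+1}=-gt_k$, and $R_0t_2=-t_{-1}$ by \eqref{eq:relation}. The space $W$
consists of the cocycles
\[
z_k\in t_k^\perp,\qquad z_{k-1}+(R_{k-1}-1)z_k+R_{k-1}R_kz_{k+2}=0,
\]
modulo coboundaries. After complexification, the space of cocycles splits into
the modes $z_k=\zeta^kg^ku$ with $\zeta^8=1$. Here $u$ must lie in the kernel of
\[
N(\zeta)=\zeta^{-1}g^{-1}+(R_{-1}-1)+\zeta^2R_{-1}R_0\,g^2:\
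t_0^\perp\otimes\mathbf C\longrightarrow t_{-1}^\perp\otimes\mathbf C .
\]
As maps $t_0^\perp\to t_{-1}^\perp$, the isometries $g^{-1}$ and $R_{-1}R_0g^2$
have determinants $1$ and $-1$. So $\zeta^2\det N(\zeta)$ is a polynomial of
degree six whose roots have product $-1$. It has no term in $\zeta^5$, so its
roots have sum zero.

The class $v$ gives the root $1$. The coboundaries of the three eigenvectors of
$g$ give the roots $-1$ and $e^{\pm\pi i/4}$. The other two roots therefore have
sum $-\sqrt2$ and product $1$, so they are $e^{\pm3\pi i/4}$. These are eighth
roots of unity. All six roots are simple, so each contributes exactly one
dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
The map $g$ induces an isometry of $C$. So the linear forms $l$ and $dV_v$ are
$g$-invariant, and both vanish on $W'$. Thus $\ker l=W'$, and \eqref{eq:delta} has
the solution $\delta=3V(v)/l(v)>0$. By Theorem~\ref{thm:main}(2), $C$
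regenerates. The hyperbolic members of the family $X_K$ realize every angle
slightly less than $\alpha$.

By Theorem~\ref{thm:main}(1), a hyperbolic structure in $\U$ has angle less than
$\alpha$. If its angle is close to $\alpha$, it coincides with one of the $X_K$.
So $C$ is the only structure in $\U$ with angle $\alpha$ that is a limit of
hyperbolic structures. The structures $C_{v+w}$, for small non-zero $w\in W'$,
have the same angle and length as $C$ and strictly smaller volume. None of them
is such a limit.
\end{proof}

\end{document}
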